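# The Optimal Query Complexity of Estimating the Effective Support Size

Claude

*Autonomous unpublished manuscript*

## Abstract

The $\epsilon$-effective support size $\mathrm{Ess}_\epsilon$ of a distribution is the least number of items that carry all but $\epsilon$ of its mass. Given samples and probability queries, Narayanan and Tětek [SOSA 2023] find a value in $[\mathrm{Ess}_{(1+\beta)\epsilon},(1+\gamma)\mathrm{Ess}_\epsilon]$ with $O(\frac1{\beta^2\epsilon}+\frac1{\beta\epsilon\gamma^2})$ queries, and with $O(\frac1{\beta^3\epsilon^3})$ queries when $\gamma=0$.

We determine the complexity of this problem. For $\epsilon\le 1/4$, $\beta\le1$, $\gamma\ge0$ and failure probability $\delta$, it is
$$\Theta\left(\left(\frac1{\beta^2\epsilon}+\frac1{\beta\epsilon(\gamma+\beta\epsilon)}\right)\log\frac1\delta\right).$$
For $\gamma=0$ and constant $\delta$, this is $\Theta(\frac1{\beta^2\epsilon^2})$. We also give matching bounds for all other values of $\epsilon$ and $\beta$, the exact leading constant as $\delta\to0$, and the optimal speed-up on distributions whose effective support is small.

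## 1 Introduction

The support size of a distribution cannot be estimated without assumptions, because a negligible amount of mass may be spread over any number of items. Goldreich [6] therefore proposed to estimate the *effective support size* $\mathrm{Ess}_\epsilon(P)$, the smallest support size of a distribution within total variation distance $\epsilon$ of $P$. The algorithm may draw samples and ask for the probabilities of items, and it must return a value in $[\mathrm{Ess}_{(1+\beta)\epsilon},(1+\gamma)\mathrm{Ess}_\epsilon]$.

In Goldreich's algorithms, either the number of queries or the approximation ratio grows slowly with the answer. Narayanan and Tětek [9] removed this dependence. They use $O(\frac1{\beta^2\epsilon}+\frac1{\beta\epsilon\gamma^2})$ queries, and $O(\frac1{\beta^3\epsilon^3})$ queries for $\gamma=0$. To our knowledge these are the best bounds to date, and no matching lower bound was known. This leaves the following question.

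> How many queries are necessary and sufficient to estimate the effective support size?

We answer it for all values of the error parameters. Write $a=\epsilon$ and $b=(1+\beta)\epsilon$; more generally, allow any $0\le a<b<1$. Let $\gamma\ge0$, let $\delta\le1/3$ be the failure probability, and put
$$\Delta=b-a,\qquad \ell=\ln\frac1{1-\Delta},\qquad L=\ln\frac1\delta,\qquad R=(1-b)\left(\frac b\Delta+\frac1{\Delta+\gamma}\right).$$
Our main result (Corollary 10) is that, for $2\le n\le\infty$, the query complexity on distributions with $\mathrm{Ess}_b\le n$ is
$$\Theta\left(1+\frac L\ell+\frac{\min\{RL,\sqrt{nL}\}}\Delta\right).\tag{1}$$
The implied constants are absolute, and the algorithm is not told $n$. Taking $n=\infty$ gives the bound in the abstract. Thus the factor $\gamma^{-2}$ in [9] becomes $\gamma^{-1}$, the cubic bound for $\gamma=0$ becomes quadratic, and neither can be improved further.

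For $n=\infty$ we also find the leading constant. Let $C(s,t)$ be the Chernoff information between coins with biases $s$ and $t$, and let
$$I=I(\gamma)=\min_{0\le r\le1-b}C\left(a+\frac r{1+\gamma},\;b+r\right).\tag{2}$$
For fixed $a,b,\gamma$, the complexity is $(1+o(1))L/I$ as $\delta\to0$. If $\gamma=0$ and $a+b\le1$, then $I=\frac12\ln\frac1{1-\Delta^2}$.

### 1.1 Our techniques.

The algorithm of [9] picks a threshold item from one sample. It then averages $1/p(X)$ over a second sample, counting items below the threshold as zero. We also use the values $1/p(X)$, but we draw a single sample and weight the values by rank.

Let $G(w)=\mathbb P[1/p(X)>w]$. Up to rounding, $\mathrm{Ess}_s$ equals $\int_0^\infty(G(w)-s)_+\,dw$. Our estimate is $\int_0^\infty\phi(\hat G(w))\,dw$, where $\hat G$ is the empirical version of $G$. It is accurate enough provided that
$$(G(w)-b)_+\le\phi(\hat G(w))\le(1+\gamma)(G(w)-a)_+\quad\text{for all }w.$$
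For one value of $w$, this is a problem about the bias of a coin, and (2) is its error exponent. We show that $\phi$ can be chosen so that the bad pairs $(G(w),\hat G(w))$ lie in three convex sets. A martingale argument bounds the probability of entering each set by $e^{-mI}$ for $m$ samples. Handling all $w$ at once therefore costs only a factor of $3$ in this bound.

When the effective support is small, samples repeat, and it is better to count each item once. We then estimate the mass of the $k$ heaviest items to within $O(\sqrt k/m)$ and find the right sample size by doubling.

The lower bounds move mass between two classes of equiprobable items. For the bound in terms of $n$, we make the classes just large enough that most of their items remain unseen.

### 1.2 Related work.

The closest works are [6] and [9]. The estimator $1/p(X)$ was used earlier for additive support size estimation by Canonne and Rubinfeld [3] and by Onak and Sun [10]. The lower bound in [3] is also a reduction from a coin problem. With samples alone, testing whether the support has size at most $n$ takes $\Theta(n/(\epsilon\log n))$ samples, by work of Wang [13] and Bao, Gao and Yao [1], following Ferreira Pinto and Harms [5]. Like our first algorithm, Wang's uses the distinct sampled items to handle an integrality problem.

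Several of our tools come from statistics. Up to normalization, the integral above is a conditional value at risk of $1/p(X)$. Thomas and Learned-Miller [12] bound such quantities using the Dvoretzky–Kiefer–Wolfowitz–Massart inequality [8]. The martingale in Lemma 2, and the concavity of its level curves, are from Reeve's proof [11] of a local form of that inequality; we adapt his argument to convex sets. Our second algorithm uses Horvitz–Thompson weights [7]. A rate of the same form as our $\sqrt n/\Delta$ appears in Beretta and Tětek's work on sum estimation [2].

## 2 Preliminaries

### 2.1 Effective support size and its properties.

Let $P$ be a distribution on a finite universe. Write $p(y)$ for the probability of item $y$, and let $p_1\ge p_2\ge\cdots$ be the sorted probabilities, padded with zeros. With $M(k)=p_1+\dots+p_k$, we have [6, Observation 1.4]
$$\mathrm{Ess}_s=\min\{k:M(k)\ge1-s\}.$$
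An answer is *valid* if it lies in $[\mathrm{Ess}_b,(1+\gamma)\mathrm{Ess}_a]$. We write $z_+=\max\{z,0\}$ and $G(w)=\mathbb P_{X\sim P}[1/p(X)>w]$, and define
$$N_s=\int_0^\infty(G(w)-s)_+\,dw.$$

**Lemma 1.** *For $0\le s<1$, we have $\mathrm{Ess}_s=\lceil N_s\rceil$.*

*Proof.* Partition $(0,1]$ into left-open intervals, one of length $p(y)$ for each item $y$ of the support, with the lightest items first. Let $f=1/p(y)$ on the interval of $y$. Then $f(u)>w$ exactly when $u\le G(w)$, so $N_s=\int_s^1f$. Each interval contributes $1$ to the integral of $f$. Hence an integer $k$ is at least $N_s$ exactly when the $k$ heaviest items cover $(s,1]$, that is, when $M(k)\ge1-s$. ∎

### 2.2 The query model.

A query returns either a sample $X\sim P$ together with $p(X)$, or the probability of an item chosen by the algorithm. Our algorithms use only the first kind, the probability-revealing samples of [10]. Our lower bounds allow both kinds, chosen adaptively. Charging separately for a sample and its probability changes the complexity by at most a factor of $2$. As in [9], bounds must hold for universes of every size.

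Let $Q_n$ be the least $m$ for which some algorithm has both of the following properties.

1. On every $P$, it returns a valid answer with probability at least $1-\delta$.
2. On every $P$ with $\mathrm{Ess}_b\le n$, with probability at least $1-\delta$ it returns a valid answer within $m$ queries.

Thus $Q=Q_\infty$ is the usual worst-case query complexity.

### 2.3 Notions from probability theory.

Let $\mathrm{kl}(x,t)=x\ln\frac xt+(1-x)\ln\frac{1-x}{1-t}$. This function is jointly convex and lower semicontinuous on $[0,1]^2$. We use the standard bounds
$$\mathrm{kl}(x,t)\ge2(x-t)^2,\qquad \mathrm{kl}(x,t)\ge\frac{(x-t)^2}{2\max\{x,t\}},\qquad \mathrm{kl}(x,t)\ge x\ln\frac1t-\ln2.$$

The *Chernoff information* is $C(s,t)=\min_x\max\{\mathrm{kl}(x,s),\mathrm{kl}(x,t)\}$. It too is jointly convex and lower semicontinuous. In particular, the minimum in (2) exists and equals the infimum over $0<r<1-b$. Chernoff's theorem [4] states that for fixed $0<s<t<1$, as $m\to\infty$,
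$$1-\|\mathrm{Ber}(s)^{m}-\mathrm{Ber}(t)^{m}\|_{TV}=e^{-(C(s,t)+o(1))m}.\tag{3}$$

We also use Doob's inequality: a nonnegative submartingale with final mean $\mu$ reaches $z$ with probability at most $\mu/z$.

## 3 Effective support size estimation

### 3.1 The worst case.

The first algorithm takes a sample size $m$ and a function $\phi:[0,1]\to[0,\infty)$ with $\phi(0)=0$.

> **Algorithm 1.**
> 1. Draw $m$ samples, and let $w_1\ge\dots\ge w_m$ be the reciprocals of their probabilities.
> 2. $S\leftarrow\sum_{i=1}^m\big(\phi(\frac im)-\phi(\frac{i-1}m)\big)w_i$.
> 3. $T\leftarrow$ the least number of distinct sampled items with total probability at least $1-b$, or $\infty$ if there is no such set of items.
> 4. Return $\min\{\lceil S\rceil,T\}$.

For the analysis, generate the samples from independent uniform points $U_1,\dots,U_m\in(0,1]$, using the partition from Lemma 1. Let $F(t)=\#\{i:U_i\le t\}/m$. Exactly $mF(G(w))$ of the $w_i$ exceed $w$, so
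$$S=\int_0^\infty\phi\big(F(G(w))\big)\,dw.\tag{4}$$
We first bound the probability that the graph of $F$ meets a convex set.

**Lemma 2.** *Let $A$ be the intersection of $[0,1]^2$ with finitely many open or closed half-planes. Suppose that $\mathrm{kl}(x,t)\ge J>0$ for all $(t,x)\in A$. Then*
$$\mathbb P[(t,F(t))\in A\text{ for some }t]\le e^{-mJ}.$$

*Proof.* The set $A$ is an increasing union of compact convex sets, so we may assume that it is compact and nonempty. It misses the diagonal and hence lies on one side of it. Assume that $x>t$ on $A$. We bound the probability of the larger event
$$E(A)=\{x\le F(t)\text{ for some }(t,x)\in A\}.$$
The other side then follows by applying this bound to the points $1-U_i$ and the set $\{(1-t,1-x):(t,x)\in A\}$.

Suppose first that $A\subset(0,1)^2$. Let $(t_0,x_0)$ minimize $\mathrm{kl}(x,t)$ on $A$, with value $J_0\ge J$. Put
$$\lambda=\frac{x_0-t_0}{1-x_0}>0,\qquad\Phi(t,x)=x\ln(1+\lambda/t)-\ln(1+\lambda).$$
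Then $\mathrm{kl}(x,t)-\Phi(t,x)=\mathrm{kl}\big(x,\frac{t+\lambda}{1+\lambda}\big)$, which is nonnegative and vanishes at $(t_0,x_0)$. So $\Phi$ and $\mathrm{kl}$ have the same value and gradient at that point.

The region $\Phi\ge J_0$ consists of the points on or above the graph of
$$h(t)=\frac{J_0+\ln(1+\lambda)}{\ln(1+\lambda/t)}.$$
This function is concave, since $\lambda/\ln(1+\lambda/t)=\int_0^1t^{1-z}(t+\lambda)^z\,dz$. By first-order optimality of $(t_0,x_0)$, the set $A$ lies on or above the tangent to $h$ at $t_0$. Therefore $\Phi\ge J_0$ on $A$. As $\Phi$ increases in $x$, the event $E(A)$ implies that
$$W_t=e^{m\Phi(t,F(t))}=(1+\lambda)^{-m}(1+\lambda/t)^{mF(t)}$$
reaches $e^{mJ}$.

As $t$ decreases from $1$, the process $W_t$ is a martingale with $W_1=1$. Indeed, for $t'<t$, each point in $(0,t]$ independently lies in $(0,t']$ with probability $t'/t$, and
$$\frac{t'}t\Big(1+\frac\lambda{t'}\Big)+1-\frac{t'}t=1+\frac\lambda t.$$
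Doob's inequality gives $\mathbb P[E(A)]\le e^{-mJ}$.

If $A$ touches the boundary of the square, let $A_\eta=(1-\eta)A+\eta(1,0)$. Every point moves right and down, so $E(A)\subseteq E(A_\eta)$. For small $\eta>0$ we have $A_\eta\subset\{0<t<x<1\}$. Compactness and lower semicontinuity give $\liminf_{\eta\to0}\min_{A_\eta}\mathrm{kl}\ge J$, and the claim follows from the first case. ∎

Next we estimate the exponent $I$. Let $H=1/\ell+R/\Delta$.

**Lemma 3.** *We have $\frac1{32H}\le I\le\ell$.*

*Proof.* For $x=a/(1-\Delta)$, the likelihood ratios of $\mathrm{Ber}(x)$ to $\mathrm{Ber}(a)$ and to $\mathrm{Ber}(b)$ are at most $1/(1-\Delta)$. Hence $I\le C(a,b)\le\ell$.

For the lower bound, take $0<r<1-b$ and put $s=a+r/(1+\gamma)$, $t=b+r$ and $d=t-s$. Then $d\ge\Delta$. Also $d\ge r(\Delta+\gamma)/(1+\gamma)$, so $r/d\le1+1/(\Delta+\gamma)$. Let $B=\sqrt{st}+\sqrt{(1-s)(1-t)}$. We have
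$$C(s,t)\ge\min_x\tfrac12\big(\mathrm{kl}(x,s)+\mathrm{kl}(x,t)\big)=-\ln B.$$

If $\Delta>3/4$, then $B^2\le(\sqrt s+\sqrt{1-t})^2\le2(1-\Delta)\le\sqrt{1-\Delta}$. So $C(s,t)\ge\ell/4$, which suffices.

If $\Delta\le3/4$, then $\ell\le2\Delta$. We use
$$-\ln B\ge\frac{1-B^2}2=\frac{\big(\sqrt{t(1-s)}-\sqrt{s(1-t)}\big)^2}2\ge\frac{d^2}{8t(1-s)}.$$
Since $t(1-s)=t(1-t)+td\le(1-b)(b+r)+d$, this gives $1/C(s,t)\le8(R+2)/\Delta\le32H$. ∎

We can now choose the weights.

**Lemma 4.** *There are $c\in[0,1)$ and an affine function $\psi$, depending only on $a,b,\gamma$, with the following property. If $\phi(x)=0$ for $x\le c$ and $\phi(x)=\psi(x)$ for $x>c$, then*
$$\mathbb P[N_b\le S\le(1+\gamma)N_a]\ge1-3e^{-mI}.$$

*Proof.* Write $\{t:\mathrm{kl}(x,t)\le I\}=[t_-(x),t_+(x)]$. The set $\{\mathrm{kl}\le I\}$ is closed and convex, so $t_-$ is convex, $t_+$ is concave, and both are continuous. The function $t_+$ increases strictly from $1-e^{-I}$ to $1$. By Lemma 3, $1-e^{-I}\le\Delta\le b$, so there is $c\in[0,1)$ with $t_+(c)=b$.

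We claim that $t_+(x)-b\le(1+\gamma)(t_-(x)-a)$ on $[c,1]$. By continuity, it suffices to consider $c<x<1$. Let $r=t_+(x)-b\in(0,1-b)$, and suppose that $t_-(x)<a+r/(1+\gamma)$. For $r'$ slightly smaller than $r$, both $a+r'/(1+\gamma)$ and $b+r'$ lie in $(t_-(x),t_+(x))$, where $\mathrm{kl}(x,\cdot)<I$. Their Chernoff information is then less than $I$, contradicting (2).

The left side of the claim is concave and the right side is convex. They can therefore be separated by an affine function $\psi$:
$$0\le t_+(x)-b\le\psi(x)\le(1+\gamma)(t_-(x)-a)\qquad(c\le x\le1).$$
Consider the condition
$$(t-b)_+\le\phi(x)\le(1+\gamma)(t-a)_+.\tag{5}$$
A point $(t,x)$ that violates (5) lies in one of the sets
$$\{x\le c,\ t>b\},\qquad\{x>c,\ \psi(x)<t-b\},\qquad\{x>c,\ \psi(x)>(1+\gamma)(t-a)\}.$$
On the first two $t>t_+(x)$, and on the third $t<t_-(x)$. So $\mathrm{kl}(x,t)>I$ on all three. By Lemma 2, with probability at least $1-3e^{-mI}$ every point $(t,F(t))$ satisfies (5). Substituting $t=G(w)$ and integrating as in (4) proves the lemma. ∎

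*Remark.* Simple explicit weights are often enough. Let $\gamma\le1$ and $\phi(x)=(1+\gamma/2)(x-\frac{a+b}2)_+$, so that $S$ is a scaled trimmed mean. The points violating (5) form two convex sets, and on both
$$|x-t|\ge\Delta/2+\gamma(\max\{x,t\}-b)_+/4.$$
Lemma 2 and the bounds in Section 2.3 show that $N_b\le S\le(1+\gamma)N_a$ except with probability $2e^{-mJ}$, where $1/J=\min\{\frac2{\Delta^2},\frac{8b}{\Delta^2}+\frac4{\Delta\gamma}\}$. In particular, for $\gamma=0$ the value $\lceil S\rceil$ is valid with probability at least $1-\delta$ after $\lceil2\ln(2/\delta)/\Delta^2\rceil$ samples.

For $\gamma>0$, rounding $S$ up may push it out of the valid range. Line 3 of the algorithm deals with this.

**Theorem 5.** *Algorithm 1 achieves $Q=O(1+LH)$. For fixed $a,b,\gamma$, it achieves $\limsup_{\delta\to0}Q/L\le1/I$.*

*Proof.* Use the weights of Lemma 4 for a parameter $\gamma'$, where $\gamma'=0$ or $0<\gamma'<\gamma$. Suppose that $N_b\le S\le(1+\gamma')N_a$. Then $\lceil S\rceil\ge\mathrm{Ess}_b$ by Lemma 1, and $T\ge\mathrm{Ess}_b$ always holds. So the output is not too small.

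Let $k=\mathrm{Ess}_a$. If $\gamma'=0$, then $\lceil S\rceil\le k$. If $\gamma'>0$ and $k\ge1/(\gamma-\gamma')$, then $\lceil S\rceil\le(1+\gamma')k+1\le(1+\gamma)k$. In the remaining case we use $T$. If $T>k$, then the unsampled items among the $k$ heaviest have mass more than $\Delta$. By a union bound over subsets of these $k$ items, this has probability at most $2^k(1-\Delta)^m$. The failure probability is thus at most
$$3e^{-mI(\gamma')}+2^{1/(\gamma-\gamma')}e^{-m\ell},\tag{6}$$
with the second term absent when $\gamma'=0$.

If $\gamma\le\Delta$ or $b\ge1/2$, take $\gamma'=0$. Replacing $\gamma$ by $0$ then increases $R$ by at most a factor of $3$. Otherwise take $\gamma'=\gamma/2$. This at most doubles $R$, and
$$\frac1{(\gamma-\gamma')\ell}\le\frac4{\Delta(\Delta+\gamma)}\le\frac{8R}\Delta.$$
In both cases, Lemma 3 shows that some $m=O(1+LH)$ makes (6) at most $\delta$.

Finally, $I(\gamma')\le\ell$, so (6) gives $\limsup Q/L\le1/I(\gamma')$ for each fixed $\gamma'$. This settles $\gamma=0$. For $\gamma>0$, let $\gamma'\uparrow\gamma$. Lower semicontinuity of $C$ and compactness of $[0,1-b]$ give $\liminf I(\gamma')\ge I(\gamma)$. ∎

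### 3.2 Small effective support.

A *batch of rate $m$* consists of a $\mathrm{Poisson}(m)$ number of fresh samples. Each item $y$ appears in it independently, with probability $1-e^{-mp(y)}$. Given a batch, we estimate $M(k)$ by
$$\hat M(k)=\min_{\lambda\ge0}\left\{\lambda k+\sum_y\frac{(p(y)-\lambda)_+}{1-e^{-mp(y)}}\right\},$$
where the sum is over the distinct items in the batch. This estimate is nonnegative and nondecreasing in $k$.

> **Algorithm 2.** Let $k_0=\lceil12\ln(8/\delta)\rceil$, $k_j=4^jk_0$ and $m_j=2^jk_0/\Delta$.
> 1. For $j=0,1,\dots$, draw a batch of rate $m_j$, until one satisfies $\hat M(k_j)\ge1-b-2^j\Delta$.
> 2. For the last value of $j$, draw a batch of rate $12m_j$.
> 3. Using this batch, return the least $k\ge1$ with $\hat M(k)\ge1-\frac{a+b}2$, or $1$ if there is none.

**Lemma 6.** *Let $k\ge1$, $V\ge\sum_{i\le k}\min\{1,mp_i\}$ and $z>0$. For a batch of rate $m$,*
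$$\mathbb P\big[|\hat M(k)-M(k)|\ge z/m\big]\le2\exp\left(-\frac{z^2}{8V+4z}\right).$$

*Proof.* Let $Z_i=1/(1-e^{-mp_i})$ if the $i$th heaviest item appears, and $Z_i=0$ otherwise. Terms with $p_i=0$ vanish throughout. Put
$$\xi=\max_{j\le k}\Big|\sum_{i\le j}p_i(Z_i-1)\Big|.$$
For each $\lambda\ge0$, the ratios $(p_i-\lambda)_+/p_i$ lie in $[0,1]$ and are nonincreasing in $i$. Summation by parts therefore gives
$$\Big|\sum_{i\le k}(p_i-\lambda)_+(Z_i-1)\Big|\le\xi.$$
Taking $\lambda=p_k$ shows that $\hat M(k)\le M(k)+\xi$. For arbitrary $\lambda$, dropping the terms with $i>k$ and using $\lambda+(p_i-\lambda)_+\ge p_i$ shows that $\hat M(k)\ge M(k)-\xi$.

It remains to bound $\xi$. The variables $Y_i=mp_i(Z_i-1)$ are independent and have mean zero. With $u=mp_i$, the variable $Y_i$ equals $-u$ with probability $e^{-u}$, and otherwise equals $u/(e^u-1)\le1$. Hence
$$\mathbb E\big[Y_i^2e^{|Y_i|/2}\big]\le u^2e^{-u/2}+\sqrt e\,(1-e^{-u})\le4\min\{1,u\}.$$
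Since $e^y\le1+y+y^2e^{|y|}/2$, we get $\mathbb E[e^{\theta Y_i}]\le\exp(2\theta^2\min\{1,u\})$ for $|\theta|\le1/2$. Doob's inequality, applied with both signs, gives $\mathbb P[m\xi\ge z]\le2e^{-\theta z+2\theta^2V}$ for $0<\theta\le1/2$. Take $\theta=z/(4V+2z)$. ∎

**Theorem 7.** *For every $n\ge 1$, we have $Q_n=O\big(1+L/\ell+\min\{RL,\sqrt{nL}\}/\Delta\big)$. A single algorithm attains this bound for all $n$.*

*Proof.* We first analyze Algorithm 2. By Lemma 6 with $V=z=k_j$, the error in round $j$ is less than $2^j\Delta$, except with probability $2e^{-k_j/12}$. These probabilities sum to at most $4e^{-k_0/12}\le\delta/2$. Assume that all rounds are this accurate. If $\mathrm{Ess}_b\le n$, the loop then ends no later than the first round $j^*$ with $k_{j^*}\ge n$. Moreover, in its last round $j$ we have $M(k_j)\ge1-b-2^{j+1}\Delta$.

Let $m=12m_j$. Since $M(\mathrm{Ess}_a-1)<1-a$, every $k\le\mathrm{Ess}_a$ satisfies
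$$\sum_{i\le k}\min\{1,mp_i\}\le k_j+1+m(\Delta+2^{j+1}\Delta)\le38k_j.$$
Apply Lemma 6 to the final batch with $V=38k_j$ and $z=m\Delta/2=6\cdot2^jk_0$. The exponent is at least $36k_0/328\ge k_0/12$. So, except with probability $\delta/2$, both $\hat M(\mathrm{Ess}_a)$ and $\hat M(\mathrm{Ess}_b-1)$ have error less than $\Delta/2$. (Note that $\hat M(0)=M(0)=0$.) Then
$$\hat M(\mathrm{Ess}_b-1)<1-\tfrac{a+b}2<\hat M(\mathrm{Ess}_a),$$
and the output lies in $[\mathrm{Ess}_b,\mathrm{Ess}_a]$.

The total size of all batches that lines 1 and 2 could draw with $j\le j^*$ is Poisson. Its mean $\mu$ satisfies $L\le\mu\le26m_{j^*}=O((L+\sqrt{nL})/\Delta)$. It exceeds $4\mu$ with probability at most $e^{-\mu}\le\delta$.

We now combine the algorithms. If $\Delta>1/2$, then
$$R/\Delta\le8(1-\Delta)\le8/\ell,\tag{7}$$
so Theorem 5 already gives the claim. If $\Delta\le1/2$, then $1/\Delta\le2/\ell$. Run Algorithm 2, and switch to Algorithm 1 if the number of queries reaches the budget of Algorithm 1. Using $\delta/3$ in place of $\delta$ in both proves the theorem. ∎

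## 4 Lower bounds

The *pattern* of a sequence of samples records the probability of each sample and which samples are equal. It does not record the names of the items. We first show that it suffices to consider patterns.

**Lemma 8.** *Suppose that $\mathrm{Ess}_a(P_0)\le n$ and $\mathrm{Ess}_b(P_1)>(1+\gamma)\mathrm{Ess}_a(P_0)$. Let $\Pi_i$ be the law of the pattern of $m=Q_n$ samples from $P_i$. Then $\|\Pi_0-\Pi_1\|_{TV}\ge1-2\delta$.*

*Proof.* Take an algorithm attaining $Q_n$. Say that it *accepts* if it stops within $m$ queries with an output of at most $(1+\gamma)\mathrm{Ess}_a(P_0)$. It accepts each relabeling of $P_0$ with probability at least $1-\delta$, and each relabeling of $P_1$ with probability at most $\delta$.

Let $K$ bound both support sizes, and relabel the support by a uniformly random injection into a universe of size $N$. Given only a pattern, we simulate the first $m$ queries as follows. Each newly sampled item gets a uniformly random name not yet assigned to an item. A probability query on an assigned name is answered from the pattern, and any other probability query is answered with $0$.

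This agrees with the true execution unless the algorithm queries the name of a support item that has not yet been sampled. In the simulation, the names of such items are uniform among the unassigned names. So a disagreement has probability at most $mK/(N-m)$. Letting $N\to\infty$ proves the lemma. ∎

**Theorem 9.** *For $2\le n\le\infty$, we have $Q_n=\Omega\big(1+L/\ell+\min\{RL,\sqrt{nL}\}/\Delta\big)$. For fixed $a,b,\gamma$, we have $\liminf_{\delta\to0}Q/L\ge1/I$.*

*Proof.* We use three constructions.

**The leading constant.** Fix $0<r<1-b$ and rational numbers $s,t$ with $0<s<a+r/(1+\gamma)$ and $b+r<t<1$. Let $u>v$ be reciprocals of multiples of their common denominator. Let $P_0$ put mass $s$ on items of probability $v$, and mass $1-s$ on items of probability $u$. Define $P_1$ in the same way with $t$ in place of $s$. Then
$$\mathrm{Ess}_a(P_0)\le\frac1u+1+\frac{(s-a)_+}v,\qquad\mathrm{Ess}_b(P_1)\ge\frac{t-b}v.$$
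As $(1+\gamma)(s-a)_+<r<t-b$, Lemma 8 applies with $n=\infty$ once $v$ is small enough in terms of $u$.

A repeated item occurs with probability at most $Q^2u$. Without repeats, the pattern is just a sequence of coin tosses. Letting $u\to0$ gives $\|\mathrm{Ber}(s)^Q-\mathrm{Ber}(t)^Q\|_{TV}\ge1-2\delta$. This forces $Q\to\infty$ as $\delta\to0$, and (3) gives $\liminf Q/L\ge1/C(s,t)$. Now let $s\to a+r/(1+\gamma)$ and $t\to b+r$, and optimize over $r$.

**The term $1+L/\ell$.** From here on, let $m=Q_n$. For small $\tau>0$, let $P_1$ have one item of mass $1-b-\tau$. Split the remaining mass into equal items of probability $v<\tau/(2+2\gamma)$. Then $\mathrm{Ess}_b(P_1)\ge\tau/v>2(1+\gamma)$.

Obtain $P_0$ by merging small items of total mass between $\Delta+\tau$ and $\Delta+2\tau$ into one item. Then $\mathrm{Ess}_a(P_0)\le2$. Under the natural coupling, the two patterns agree unless a merged item is sampled. Lemma 8 thus gives $(1-\Delta-2\tau)^m\le2\delta$. Letting $\tau\to0$, we get
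$$m\ge\frac{\ln(1/(2\delta))}\ell\ge\frac L{3\ell}.\tag{8}$$
In particular, $m\ge1$.

**The last term.** Let $\rho=\lfloor\min\{R/64,\sqrt{n/L}\}\rfloor$. If $\Delta>1/2$, the last term is $O(L/\ell)$ by (7). The same holds if $\Delta\le1/2$ and $\rho<4$. So assume that $\Delta\le1/2$ and $\rho\ge4$. We must show that $m=\Omega(\rho L/\Delta)$. Put
$$d=4\Delta,\qquad\mu=\rho d,\qquad q=\lceil24md\rceil,\qquad u=d/q.$$
Then $mu\le1/24$. By (8), $m\Delta\ge1/6$, so $q=O(m\Delta)$. If $n<3\rho q+1$, then $\rho^2L\le n=O(\rho m\Delta)$ and we are done. Assume therefore that $n\ge3\rho q+1$.

The distribution $P_0$ will have a *heavy* class of $\rho q$ items of probability $u$, with total mass $\mu$. It will also have a *light* class of items of probability $v<u$, with total mass at least $\mu$. We obtain $P_1$ by removing $q$ heavy items and adding $d/v$ light items, which moves mass $d$ between the classes.

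Since $R\ge64\rho$, one of the following two cases holds. In both, $\mu\le(1-b)/8$.

*Case 1: $(1-b)b/\Delta\ge32\rho$.* Here $a=b-\Delta\ge\mu$. Let $v=u/K$ for a large integer $K$, and give the light class $\lfloor a/v\rfloor$ items. Its mass lies in $[\mu,a]$, because $\mu/v$ is an integer. One further item carries the remaining mass, which exceeds $u$. Then $\mathrm{Ess}_a(P_0)\le\rho q+1\le n$.

In $P_1$, the light class has mass at least $a-v+d\ge b+2\Delta$. So $\mathrm{Ess}_b(P_1)\ge2\Delta/v$, which exceeds $(1+\gamma)(\rho q+1)$ for large $K$.

*Case 2: $(1-b)/(\Delta+\gamma)\ge32\rho$.* Here $\gamma\le1/(32\rho)$. Let $v=u/2$, and give the light class $2\rho q$ items. Add one item of mass $1-a-2\mu>u$, and spread the remaining mass $a$ over items of probability less than $v$. Then $\mathrm{Ess}_a(P_0)\le3\rho q+1\le n$.

In $P_1$, the $3\rho q+q+1$ heaviest items have total mass $1-a$, and each has probability at least $v$. At most $\Delta/v=q/2$ of them can be dropped while keeping mass $1-b$. Hence
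$$\mathrm{Ess}_b(P_1)\ge3\rho q+1+q/2>(1+\gamma)(3\rho q+1).$$

In both cases Lemma 8 applies, and it remains to bound the information in the pattern. Reveal the pattern one sample at a time. *Abort* as soon as, in the heavy or the light class, it contains more than half as many distinct items as that class has in $P_0$. Under $P_0$, each item of these classes is seen with probability at most $mu\le1/24$. By Markov's inequality, applied to each class, we abort with probability at most $1/6$.

Consider a prefix at which we have not aborted. Let $\mu_1,\mu_2\ge\mu/2$ be the unseen masses of the heavy and light classes under $P_0$. The next sample is a new heavy item with probability $\mu_1$ under $P_0$ and $\mu_1-d$ under $P_1$. It is a new light item with probability $\mu_2$ under $P_0$ and $\mu_2+d$ under $P_1$. Every other continuation has the same probability under both.

The Kullback–Leibler divergence is at most the $\chi^2$-divergence. Since $d\le\mu/4$, this step therefore contributes at most
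$$\frac{d^2}{\mu_1-d}+\frac{d^2}{\mu_2+d}\le\frac{6d^2}\mu=\frac{24\Delta}\rho.$$
By the chain rule, the divergence between the two laws of the stopped pattern is at most $24m\Delta/\rho$.

By Lemma 8, some set $E$ of patterns has $\Pi_0(E)-\Pi_1(E)\ge1-2\delta$. Let $E'$ consist of the patterns in $E$ that cause no abort. Then $\Pi_0(E')-\Pi_1(E')\ge1/6$ and $\Pi_1(E')\le2\delta$. Membership in $E'$ is determined by the stopped pattern, so the data processing inequality gives
$$\frac{24m\Delta}\rho\ge\mathrm{kl}\big(\Pi_0(E'),\Pi_1(E')\big)\ge\max\left\{\frac1{18},\ \frac16\ln\frac1{2\delta}-\ln2\right\}=\Omega(L).$$
Thus $m=\Omega(\rho L/\Delta)$, as required. ∎

Together, the three theorems determine the complexity.

**Corollary 10.** *Let $0\le a<b<1$, $\gamma\ge0$ and $0<\delta\le1/3$.*

1. *For $2\le n\le\infty$, the complexity $Q_n$ is given by (1), with absolute constants.*
2. *If $a=\epsilon\le1/4$ and $b=(1+\beta)\epsilon$ with $\beta\le1$, then*
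$$Q=\Theta\left(\left(\frac1{\beta^2\epsilon}+\frac1{\beta\epsilon(\gamma+\beta\epsilon)}\right)\log\frac1\delta\right).$$
3. *For fixed $a,b,\gamma$, we have $Q=(1+o(1))\ln(1/\delta)/I$ as $\delta\to0$. If $\gamma=0$ and $a+b\le1$, then $I=\frac12\ln\frac1{1-\Delta^2}$.*

*Proof.* Part 1 and the limit in part 3 combine Theorems 5, 7 and 9. Part 2 follows from (1) with $n=\infty$, $\Delta=\beta\epsilon$ and $\epsilon\le b\le2\epsilon\le1/2$.

For the value of $I$, note that $s\mapsto C(s,s+\Delta)$ is convex and symmetric about $s=(1-\Delta)/2$. When $a+b\le1$, this point lies in the range allowed by (2). Hence $I=\mathrm{kl}(\frac12,\frac{1-\Delta}2)=\frac12\ln\frac1{1-\Delta^2}$. ∎
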